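\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\p{{\mathbb P}}
\def\M{{\mathcal M}}
\def\mult{{\rm mult}}

\begin{document}
\title{Rationally connected varieties all of whose fibrations have fibres of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article concerns the rational fibrations $X\dashrightarrow B$, with $0<\dim B<\dim X$, of a rationally connected complex variety $X$. We ask how simple their fibres can be made.

\medskip

If $X$ is rational, the fibres can be taken to be rational curves. A smooth quartic threefold, on the other hand, has no fibration with uniruled fibres, by the method of Iskovskikh and Manin \cite{IM}. The same holds for a smooth double cover of $\p^n$, $n\geq 3$, branched in degree $2n$ (see \cite{P}).

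\medskip

These varieties still have fibrations in varieties of Kodaira dimension zero, given by pencils of anticanonical divisors. Fibrations of Kodaira dimension zero are useful: elliptic ones give the potential density of rational points on quartic threefolds \cite{HT}. They have been classified on many birationally rigid varieties, starting with the work of Cheltsov (see \cite{Ch}, \cite{R}). They may exist even when the anticanonical divisor does not move. For example, a general member of each of the 95 families of weighted Fano threefold hypersurfaces of index one is birational to a fibration in K3 surfaces \cite{CP}.

\medskip

A different method, reduction to positive characteristic, excludes conic bundles on very general Fano hypersurfaces of large degree \cite{K}, and more generally fibrations in curves of small genus \cite{CCJS}. But every smooth Fano hypersurface carries an anticanonical pencil.

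\medskip

One is thus led to the following question: {\it does every rationally connected variety of dimension at least two have a rational fibration whose fibres are not of general type?} To our knowledge, the answer was not known in any dimension $n\geq 3$. We show that it is negative as soon as $n\geq 4$.

\medskip

{\bf Theorem 6.1} {\it For every $n\geq 4$ there is a rationally connected projective variety $X$ of dimension $n$ such that every rational fibration $X\dashrightarrow B$, $0<\dim B<n$, has general fibre of general type. One can take for $X$ a $\Q$-factorial terminal Fano variety of Picard number one.}

\medskip

The examples are explicit. In dimension four, $X$ is the quotient of
$$y^2=x_0^7x_1+x_1^7x_2+x_2^7x_3+x_3^7x_4+x_4^7x_0$$
by a group of order 55 (Section 5). In dimension $n\geq 5$, it is the quotient of $y^2=x_0^{2n}+\dots+x_n^{2n}$ by a group of order 12, 56 or 60 (Section 4). We do not settle the case of threefolds.

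\medskip

Amerik and Campana proved the same property for manifolds with trivial canonical bundle and Picard number one (\cite{AC}, Th\'eor\`eme 2.1). In Section 2 we apply their argument to a pair with a mobile boundary. This reduces the problem to a strict inequality for divisorial valuations. Section 3 contains the estimates used to check it. They come from the theory of birational rigidity (\cite{P}, \cite{Co}, \cite{dFEM}). As in the equivariant theory (see \cite{CS}), the group serves to exclude subvarieties of small degree. The additional difficulty is that the inequality is needed on the quotient, where log discrepancies are divided by ramification indices. Section 6 gives a consequence for rational self-maps.

\bigskip

{\bf Notation and terminology:}

\smallskip

Varieties are complex and projective. A {\it rational fibration} is a dominant rational map $X\dashrightarrow B$ with irreducible general fibre and $0<\dim B<\dim X$. Its fibres are taken on a smooth model on which the map is regular. A linear system is {\it mobile} if it has positive dimension and no fixed component.

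By a {\it valuation} of a smooth variety $V$ we mean the order of vanishing $v$ along a prime divisor $E$ on a smooth birational model $V'\to V$. Its {\it centre} is the image $Z$ of $E$ in $V$, and its {\it log discrepancy} is $A(v)=1+{\rm ord}_E K_{V'/V}$. One has $A(v)\geq {\rm codim}\,Z$. We call $v$ {\it exceptional} if ${\rm codim}\,Z\geq 2$. For a linear system $\M$, the number $v(\M)$ is the smallest value of $v$ on its members.

Suppose that a finite group $G$ acts faithfully on $V$. The {\it inertia group} of $v$ consists of the elements which fix $v$ and act trivially on its residue field. It is cyclic, acts faithfully on ${\mathfrak m}_v/{\mathfrak m}_v^2$, and fixes $Z$ pointwise. Its order is denoted by $e(v)$.

\section{Fibrations on quotients of Fano manifolds}

Let $V$ be a Fano manifold whose Picard group is generated by $H=-K_V$. Let $G\subset {\rm Aut}(V)$ be a finite group acting freely in codimension one. Then $X=V/G$ is $\Q$-factorial of Picard number one. Since $K_X$ pulls back to $K_V$, the divisor $-K_X$ is ample.

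We call a linear system $\M\subset |mH|$ {\it admissible} if it is mobile and each of its members is $G$-invariant. Consider the following condition.

\medskip

$(\ast)$ {\it For every admissible $\M\subset|mH|$ and every exceptional valuation $v$ of $V$,}
$$A(v)-\frac{v(\M)}{m}>e(v).$$

\medskip

{\bf Proposition 2.1} {\it If $(\ast)$ holds, then $X$ is terminal, and every rational fibration of $X$ has general fibre of general type.}

\medskip

{\it Proof:} Take a rational fibration $X\dashrightarrow B$, and a resolution $p:Y\to X$ on which it becomes a morphism $f:Y\to B$. Let $L$ be a general member of a very ample linear system on $B$, and put $D=p_*f^*L$. As $L$ varies, the pull-backs of the divisors $D$ to $V$ form an admissible system $\M\subset |mH|$. In particular $D\sim_\Q -mK_X$. Write
$$K_Y=p^*K_X+\sum k_iE_i,\qquad p^*D=f^*L+\sum b_iE_i,$$
where the $E_i$ are the $p$-exceptional prime divisors and $b_i\geq 0$.

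Let $v_i$ be a valuation of $V$ lying over $E_i$. It is exceptional, and its ramification index over $E_i$ is $e(v_i)$. The Hurwitz formula (\cite{KM}, proof of Proposition 5.20) gives
$$A(v_i)=e(v_i)(k_i+1),\qquad v_i(\M)=e(v_i)\,b_i .$$
So $(\ast)$ says that $k_i-b_i/m>0$ for every $i$. In particular $k_i>0$. Since $Y$ may be replaced by any higher resolution, $X$ is terminal.

We now argue as in \cite{AC}. Let $F$ be a general fibre of $f$. Then $f^*L|_F\sim 0$ and $K_Y|_F=K_F$, whence
$$-m\,p^*K_X|_F\sim_\Q\sum b_iE_i|_F,\qquad K_F\sim_\Q\sum\Big(k_i-\frac{b_i}{m}\Big)E_i|_F .$$
The first divisor is big, because $p|_F$ is birational onto its image. All coefficients of the second are positive, so it dominates a small positive multiple of the first. Therefore $K_F$ is big.

\section{Multiplicities on a double space}

From now on $n\geq 4$, and $\Phi$ is a form of degree $2n$ defining a smooth hypersurface in $\p^n$. We put
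$$V=\{y^2=\Phi(x_0,\dots,x_n)\}\subset\p(1,\dots,1,n),$$
and denote by $\pi:V\to\p^n$ the double cover. Then $H=-K_V$ is the pull-back of a hyperplane, and $H^n=2$. By the Lefschetz theorem, a smooth double cover of a projective space of dimension at least three has Picard group generated by the pull-back of a hyperplane. So ${\rm Pic}(V)=\Z H$.

The group $G$ will be a finite subgroup of $GL_{n+1}(\C)$ which preserves $\Phi$ and contains no scalar other than $1$. It acts on $V$ by $(x,y)\mapsto(\gamma x,y)$.

Fix an admissible system $\M\subset|mH|$ and two members $M_1,M_2$ without common component. Fix also an exceptional valuation $v$, with centre $Z$. We write
$$A=A(v),\quad e=e(v),\quad c={\rm codim}\,Z,\quad t=\frac{v(\M)}{m},\quad \mu=\frac{\mult_Z(M_1\cdot M_2)}{m^2}.$$
The inequality to be proved is $A-t>e$.

\bigskip

{\bf Local estimates:}

\medskip

We use two known facts. First, an ideal of finite colength and multiplicity $\nu$ on a smooth surface germ has log canonical threshold at least $2/\sqrt{\nu}$ (\cite{Co}, \cite{dFEM}). Second, let $\Sigma'$ be a smooth divisor in a smooth variety $\Sigma$. Let $\Delta$ be a combination of divisors and ideals with nonnegative coefficients, none vanishing on $\Sigma'$. If $(\Sigma',\Delta|_{\Sigma'})$ is log canonical, then so is $(\Sigma,\Sigma'+\Delta)$ near $\Sigma'$ (inversion of adjunction, \cite{EMY}).

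\medskip

{\bf Lemma 3.1} {\it 1) One has $t\leq\frac12\sqrt{\mu}\,(A-c+2)$.

2) If $c=2$, then $v(\M)\leq (A-1)\,\mult_Z\M$.

3) Suppose that $Z$ is a point and that $v$ is monomial in some local coordinates, with weights $w_1\geq w_2\geq\dots\geq w_n$. Then $t\leq\sqrt{w_1w_2\,\mu}$.}

\medskip

{\it Proof:} We may assume that $Z$ lies in the base locus of $\M$. Cut $V$ by $n-c$ general very ample divisors. We obtain a smooth variety $\Sigma$ of dimension $c$, on which $v$ induces a valuation centred at a point $z$. The numbers in the statement are unchanged.

Let $\mathfrak a$ be generated by local equations $f_1,f_2$ of $M_1,M_2$. Let $S\subset\Sigma$ be a general smooth surface germ through $z$, with equations $h_1,\dots,h_{c-2}$. The ideal ${\mathfrak a}{\mathcal O}_S$ has multiplicity $m^2\mu$. Put $\lambda=2/(m\sqrt\mu)$. By the two facts above, the pair on $\Sigma$ formed by $\{h_1\cdots h_{c-2}=0\}$ and ${\mathfrak a}^\lambda$ is log canonical at $z$. Hence
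$$A\geq\sum v(h_i)+\lambda\, v({\mathfrak a})\geq c-2+\lambda mt,$$
which is 1). For 2), apply inversion of adjunction to a general member of $\M$ and a general smooth curve through $z$. This gives $A\geq 1+v(\M)/\mult_Z\M$.

For 3), let $u_1,\dots,u_n$ be the coordinates, and let $S$ be a general plane in these coordinates. Let $v_S$ be the monomial valuation on $S$ giving $u_1,u_2$ the weights $w_1,w_2$. For $j\geq 3$ one has $v_S(u_j|_S)\geq w_2\geq w_j$. So $v_S(f_i|_S)\geq v(f_i)\geq mt$. The intersection multiplicity $m^2\mu$ of $f_1|_S$ and $f_2|_S$ is therefore at least $(mt)^2/(w_1w_2)$.

\medskip

Suppose that $e>1$. Let $\gamma$ generate the inertia group, and let $\zeta$ be its eigenvalue on ${\mathfrak m}_v/{\mathfrak m}_v^2$. At a point $z\in Z$, choose local coordinates $u_1,\dots,u_n$ with $\gamma^*u_i=\zeta^{a_i}u_i$ and $0\leq a_i<e$. We call the $a_i$ the {\it exponents} on $V$. The number of nonzero exponents is the codimension at $z$ of the fixed locus of $\gamma$. Exponents on $\p^n$ at $\pi(z)$ are defined in the same way. Since $d\pi$ has rank at least $n-1$, the two lists differ in at most one entry.

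\medskip

{\bf Lemma 3.2} {\it The difference $A-\sum a_i$ is a nonnegative multiple of $e$. If it is zero, then $v$ is monomial in the $u_i$, with weights $a_i$.}

\medskip

{\it Proof:} The element $\gamma$ acts on ${\mathfrak m}_v^k/{\mathfrak m}_v^{k+1}$ by $\zeta^k$. So $v(u_i)-a_i$ is a nonnegative multiple of $e$. Next, $A-\sum v(u_i)$ is the log discrepancy of $v$ for the normal crossing divisor $\{u_1\cdots u_n=0\}$. It is nonnegative, and vanishes only for monomial valuations. It is also the order along $E$ of $d\log u_1\wedge\dots\wedge d\log u_n$, viewed as a form with logarithmic pole along $E$. This form is $\gamma$-invariant and $\gamma$ acts trivially on $E$, so the order is divisible by $e$.

\bigskip

{\bf Global estimates:}

\medskip

Put $T=m^{-2}\pi_*(M_1\cdot M_2)$. This is an effective $G$-invariant $\Q$-cycle on $\p^n$, of codimension two and degree two. Since $\pi$ is finite, for every $x\in\p^n$ one has
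\begin{equation}\label{push}
\sum_{z\in\pi^{-1}(x)}\frac{\mult_z(M_1\cdot M_2)}{m^2}\leq\mult_xT\leq 2 .
\end{equation}
Thus $\mu\leq\mult_{\pi(Z)}T\leq 2$. By Lemma 3.1,
\begin{equation}\label{main}
A-t\ \geq\ A-\frac{\sqrt\mu}{2}(A-c+2)\ \geq\ c-\sqrt\mu .
\end{equation}
The middle term increases with $A$ and with $c$, and the last inequality uses $A\geq c$. In particular,
\begin{equation}\label{easy}
A-t>e\quad\hbox{whenever}\quad c\geq e+2 .
\end{equation}

\medskip

{\bf Lemma 3.3} {\it Let $R$ be an effective $\Q$-cycle of codimension two and degree $d$ on $\p^n$, and let $\ell$ be a line.

1) If $\ell$ is not contained in the support of $R$, then $\sum_{x\in\ell}\mult_xR\leq d$.

2) If $x,x',x''\in\ell$ and $x\neq x'$, then $\mult_{x''}R\geq\mult_xR+\mult_{x'}R-d$.

3) If $P$ is a linear subspace, and $j$ of its $G$-translates span a subspace of dimension at least $n-1$, then $\mult_PT\leq 2-2/j$.}

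\medskip

{\it Proof:} For 1) and 2), clear denominators and replace $R$ by the cone over it with a general vertex. This is a hypersurface of degree $d$, with the same multiplicities at the finitely many points considered. In case 1) it does not contain $\ell$, and B\'ezout's theorem applies.

In case 2), take a partial derivative of its equation of order $k<\mult_xR+\mult_{x'}R-d$. It has degree $d-k$, and its orders at $x$ and $x'$ add up to more than $d-k$. So it vanishes on $\ell$, which proves 2).

For 3), put $\delta(x)=2-\mult_xT$. On every translate of $P$ one has $\delta\leq 2-\mult_PT$. Applying 2) repeatedly gives $\delta\leq j(2-\mult_PT)$ on the span of the $j$ translates. A general point of the span is outside the support of $T$, and there $\delta=2$.

\medskip

We can now dispose of the valuations with trivial inertia group.

\medskip

{\bf Proposition 3.4} {\it Suppose that $G$ has no subgroup of index two and preserves no linear subspace of codimension two. Suppose also that every $G$-invariant hyperplane has smooth inverse image in $V$. Then $A-t>1$ for every exceptional valuation.}

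\medskip

{\it Proof:} By (\ref{main}) we may assume $c=2$. By Lemma 3.1, 2), it is enough to show that $\mult_Z\M<m$.

Suppose the contrary. Every translate of $Z$ then occurs in $M_1\cdot M_2$ with multiplicity at least $m^2$. This cycle has $H$-degree $2m^2$. So $Z$ has degree at most two, and has at most two translates. By the first hypothesis, $Z$ is invariant. By the second, $\pi(Z)$ is not linear.

It follows that $Z$ has degree two and that $\pi(Z)$ is a quadric. This quadric spans an invariant hyperplane, whose inverse image $V_0$ is smooth. The Picard group of $V_0$ is generated by $H$, so the divisor $Z\subset V_0$ belongs to $|H|$. But then $\pi(Z)$ is linear, a contradiction.

\section{Quotients of Fermat double spaces}

In this section $n\geq 5$ and $\Phi=x_0^{2n}+\dots+x_n^{2n}$. This form is preserved by all signed permutations of the coordinates. We use four representations by signed permutations. Each is induced from a nontrivial character, with values $\pm1$, of a subgroup:

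\smallskip

-- $W_3$, for the alternating group ${\mathfrak A}_4$ and its subgroup of order four;

-- $W_7$, for the affine group $\F_8\rtimes\F_8^*$ and its subgroup of translations;

-- $W_6$, for ${\mathfrak A}_5$ and a dihedral subgroup of order ten;

-- $W_{10}=\Lambda^2\C^5$, for ${\mathfrak A}_5$ and the stabilizer of a pair of letters.

\smallskip

The subscript is the dimension. The first two are irreducible. The last two have no invariant vector, by Frobenius reciprocity, and all nontrivial irreducible representations of ${\mathfrak A}_5$ have dimension at least three. We denote the trivial representation by $\bf 1$, and let $G$ act on $\C^{n+1}$ as follows:
$$
\begin{array}{l|l|l}
n & G & \C^{n+1}\\ \hline
3k-1\ \ (k\geq 2) & {\mathfrak A}_4 & W_3^{\oplus k}\\
3k\ \ (k\geq 2) & {\mathfrak A}_4 & W_3^{\oplus k}\oplus{\bf 1}\\
7 & \F_8\rtimes\F_8^* & W_7\oplus{\bf 1}\\
13 & \F_8\rtimes\F_8^* & W_7^{\oplus 2}\\
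10+6k\ \ (k\geq 0) & {\mathfrak A}_5 & W_{10}\oplus W_6^{\oplus k}\oplus{\bf 1}\\
19+6k\ \ (k\geq 0) & {\mathfrak A}_5 & W_{10}^{\oplus 2}\oplus W_6^{\oplus k}
\end{array}
$$
Every $n\geq 5$ occurs in the table.

\medskip

{\bf Theorem 4.1} {\it In each of these cases, $G$ acts freely in codimension one on $V$, and condition $(\ast)$ holds.}

\medskip

{\it Proof:} None of the three groups has a subgroup of index two. The representation has no constituent of dimension at most two, apart from one possible copy of $\bf 1$. So there is no invariant subspace of codimension two, and an invariant hyperplane is a coordinate hyperplane. Proposition 3.4 thus settles the case $e=1$.

Every nontrivial element of $G$ has prime order. The multiplicities of its eigenvalues are as follows, the eigenvalue $1$ being listed first:
$$
\begin{array}{c|c|c|c|c}
 & \hbox{order 2} & \hbox{order 3} & \hbox{order 5} & \hbox{order 7}\\ \hline
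W_3 & 1,2 & 1,1,1 & & \\
W_7 & 3,4 & & & 1,1,1,1,1,1,1\\
W_{10} & 4,6 & 4,3,3 & 2,2,2,2,2 &
\end{array}
$$
All eigenspaces in $\C^{n+1}$ have codimension at least two, so the action on $V$ is free in codimension one.

Let $e>1$, and let $\gamma$ generate the inertia group. Then $\pi(Z)$ lies in a projectivized eigenspace $P$ of $\gamma$, so $c\geq{\rm codim}\,P$.

In $W_{10}\oplus{\bf 1}$ and in $W_{10}^{\oplus 2}$, the eigenspaces for $e=2,3,5$ have codimension at least $5,6,8$ respectively. Adding summands does not lower these codimensions. In $W_7^{\oplus 2}$ the bounds for $e=2,7$ are $6,12$, and in $W_7\oplus{\bf 1}$ they are $4,6$. For ${\mathfrak A}_4$ the codimension is at least $2k$, except for the $(-1)$-eigenspace of an involution. That eigenspace has codimension $k$ if $n=3k-1$, and $k+1$ if $n=3k$. By (\ref{easy}), only four cases remain.

\medskip

{\it Case 1: $n=7$, $e=7$.} Here $c\geq 6$. The exponents on $\p^7$ include $1,\dots,6$. On $V$, five of these survive, and at least six exponents are nonzero. By Lemma 3.2, $A\geq(1+2+3+4+5)+1=16$. So (\ref{main}) gives
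$$A-t\geq 16-12/\sqrt2>7 .$$

{\it Case 2: $n=5$ or $6$, $e=3$, $c=4$.} Here $\pi(Z)=P$, and the nonzero exponents on $\p^n$ are $1,1,2,2$. On $V$ there are four nonzero exponents, and one at least equals $2$. So $A\geq 5$.

The eigenspace is $\C w\oplus\C w$ for an eigenvector $w\in W_3$, with the summand $\bf 1$ added if $n=6$. Three suitable translates of $w$ span $W_3$, so three translates of $P$ span $\p^n$. Lemma 3.3 gives $\mu\leq 4/3$, and then
$$A-t\geq 5-\sqrt3>3 .$$

{\it Case 3: $n=6$ or $8$, $e=2$, $c\leq 3$.} Here $P$ is a coordinate subspace of codimension three. Its inverse image is irreducible, so $Z=\pi^{-1}(P)$ and $c=3$. Two translates of $P$ span $\p(W_3^{\oplus k})$, so $\mult_PT\leq 1$ by Lemma 3.3. As $Z\to P$ has degree two, (\ref{push}) gives $\mu\leq 1/2$. Hence $A-t\geq 3-\sqrt\mu>2$.

\medskip

{\it Case 4: $n=5$, $e=2$, $c\leq 3$.} Here $P\cong\p^3$ is a coordinate subspace, on which $\gamma$ changes the sign of all coordinates. Since $y$ has odd weight, $\gamma$ acts on $\pi^{-1}(P)$ by $y\mapsto-y$. So $c=3$, and $\pi(Z)$ is the Fermat surface of degree ten in $P$.

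Let $P,P',P''$ be the three translates of $P$. Write $T=\nu(P+P'+P'')+T'$, where $T'$ has none of them as a component. Then $\deg T'=2-3\nu$ and $\nu\leq 2/3$. A general line in $P$ meets $\pi(Z)$ in ten points and is not contained in the support of $T'$. By Lemma 3.3, 1),
$$\mu\leq\nu+\frac{2-3\nu}{10}\leq\frac23 .$$
Again $A-t\geq 3-\sqrt\mu>2$. This proves the theorem.

\section{A fourfold with a group of order 55}

Let $n=4$ and $\Phi=\sum_{i\in\Z/5}x_i^7x_{i+1}$. The hypersurface $\Phi=0$ is smooth. Indeed, the equations $x_i\partial_i\Phi=0$ force the five monomials to vanish, since $(-7)^5\neq 1$. The equation $\partial_i\Phi=0$ then reads $x_{i-1}^7=0$.

Let $\varepsilon$ be a primitive eleventh root of unity, and let $G$ be generated by
$$\sigma:x_i\mapsto x_{i+1},\qquad \tau:x_i\mapsto\varepsilon^{4^i}x_i .$$
Modulo 11, the powers $4^i$ are $1,4,5,9,3$. Both maps preserve $\Phi$. The group $G$ is non-abelian of order 55, and it acts irreducibly on $\C^5$. Its nontrivial elements have order 5 or 11, and each has five distinct eigenvalues. Their fixed points on $V$ are therefore isolated.

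\medskip

{\bf Theorem 5.1} {\it Condition $(\ast)$ holds for this action.}

\medskip

The case $e=1$ follows from Proposition 3.4. In the other two cases $Z$ is a point, so $c=4$. We treat them in turn.

\medskip

{\bf Lemma 5.2} {\it If $e=5$, then $A-t>5$.}

\medskip

{\it Proof:} After a conjugation, $q=\pi(Z)$ is fixed by $\sigma$. So all its coordinates are nonzero. By Chebotar\"ev's theorem (see \cite{SL}), every minor of the matrix $(\varepsilon^{ab})_{a,b\in\Z/11}$ is nonzero. Hence the eleven points $\tau^a(q)$ are in linearly general position.

Eight points of $\p^4$ in linearly general position are cut out by quadrics (\cite{H}, Theorem 1.4). So two general quadrics through eight of our points meet the support of $T$ in a finite set. B\'ezout's theorem gives $8\,\mult_qT\leq 4\deg T=8$, and thus $\mu\leq 1$. By (\ref{main}), $A-t\geq A/2+1$. This suffices if $A\geq 9$.

The exponents on $\p^4$ are $1,2,3,4$. If $\Phi(q)\neq 0$, they are the same on $V$. If $\Phi(q)=0$, a local equation of the branch divisor is a coordinate on $\p^4$, and on $V$ it is replaced by its square root. One exponent is thus halved modulo 5. The possible lists on $V$ are
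$$(1,2,3,4),\quad(1,1,3,4),\quad(1,2,2,3),\quad(2,3,3,4),\quad(1,2,4,4).$$
By Lemma 3.2, the only case with $A\leq 8$ is that of a monomial valuation with weights $1,2,2,3$, for which $A=8$. Then Lemma 3.1, 3) gives $t\leq\sqrt6<3$.

\medskip

{\bf Lemma 5.3} {\it If $e=11$, then $A-t>11$.}

\medskip

{\it Proof:} We may assume that $\pi(Z)=(1:0:0:0:0)$. Four translates of this point span a hyperplane, so $\mu\leq 3/2$ by Lemma 3.3. If $A\geq 26$, then (\ref{main}) gives
$$A-t\geq 26-6\sqrt6>11 .$$
Assume from now on that $A\leq 25$.

In the chart $x_0=1$, the equation of $V$ is
\begin{equation}\label{chart}
y^2=\Phi=x_1+x_1^7x_2+x_2^7x_3+x_3^7x_4+x_4^7 .
\end{equation}
So $x_2,x_3,x_4,y$ are local coordinates at $Z$. The map $\tau$ multiplies them by $\varepsilon^4,\varepsilon^8,\varepsilon^2,\varepsilon^7$. The list of exponents is therefore a nonzero multiple of $(4,8,2,7)$ modulo 11:
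$$
\begin{array}{c|c||c|c}
\hbox{exponents} & \hbox{sum} & \hbox{exponents} & \hbox{sum}\\ \hline
(6,1,3,5) & 15 & (7,3,9,4) & 23\\
(2,4,1,9) & 16 & (3,6,7,8) & 24\\
(1,2,6,10) & 19 & (10,9,5,1) & 25\\
(8,5,4,3) & 20 & (9,7,10,2) & 28\\
(4,8,2,7) & 21 & (5,10,8,6) & 29
\end{array}
$$
Since $A<15+11$, Lemma 3.2 shows that $v$ is monomial in $x_2,x_3,x_4,y$. Its weights form one of these lists, and $A$ is their sum.

Put $w_i=v(x_i)$ and $s=2v(y)-w_1$. By (\ref{chart}),
$$w_1=\min\{2v(y),\ 7w_2+w_3,\ 7w_3+w_4,\ 7w_4\}.$$
So $0\leq s<20$. Moreover $11$ divides $s$, because $\tau$ acts on $x_1$ and $y^2$ by the same character. Thus $s=0$ or $s=11$.

\medskip

{\it Comparison with a monomial valuation on $\p^4$.} Let $w$ be the monomial valuation in $x_1,\dots,x_4$ with weights $w_1,\dots,w_4$. We claim that every nonzero polynomial $g(x_1,\dots,x_4)$ of degree at most $d$ satisfies
\begin{equation}\label{compare}
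v(g)\leq w(g)+\frac{sd}{7}.
\end{equation}
The $w$-initial form of $\Phi$ is $\varphi=x_1+\psi(x_2,x_3,x_4)$ for some polynomial $\psi$. It follows that $w$ is also monomial in the local coordinates $\Phi,x_2,x_3,x_4$, with $w(\Phi)=w_1$. The restriction of $v$ to $\p^4$ is monomial in the same coordinates, with $v(\Phi)=w_1+s$. If $s=0$, the two agree.

If $s>0$, then $\psi\neq 0$, and so $\deg\varphi\geq 7$. Write the $w$-initial form of $g$ as $\varphi^rh$, with $h$ not divisible by $\varphi$. Then $r\leq d/7$. The expansion of $g$ in $\Phi,x_2,x_3,x_4$ contains a monomial of $w$-weight $w(g)$ in which $\Phi$ has exponent $r$. Its $v$-weight is $w(g)+rs$, which proves (\ref{compare}).

\medskip

{\it Use of the cyclic symmetry.} Let $f$ be an equation of a general member of $\M$, and let $g=f(x,y)f(x,-y)$. This is a form of degree $2m$ in $x_0,\dots,x_4$. The valuation $v$ is invariant under $y\mapsto-y$, so $v(g)=2v(f)=2mt$.

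The divisor of $g$ is $\sigma$-invariant. So the set of monomials of $g$ is stable under cyclic shifts. Give $x_0$ the weight $w_0=0$. The five shifts of a monomial of degree $2m$ then have average weight $2m(w_1+\dots+w_4)/5$, and $w(g)$ is at most this average. By (\ref{compare}),
\begin{equation}\label{average}
t\leq\frac{w_1+w_2+w_3+w_4}{5}+\frac s7 .
\end{equation}

Suppose that $A\geq 19$. Since $w_1+\dots+w_4\leq A+v(y)\leq A+10$, we get
$$A-t\geq\frac{4A-10}{5}-\frac{11}{7}\geq\frac{66}{5}-\frac{11}{7}>11 .$$

Suppose that $A=16$. Then $(w_1,\dots,w_4)=(7,2,4,1)$ and $s=11$. So $t\leq\frac{14}{5}+\frac{11}{7}<5$, as required.

Suppose finally that $A=15$. Then $(w_1,\dots,w_4)=(10,6,1,3)$ and $s=0$. So $t\leq 4$, and we must exclude equality. If $t=4$, then $w(g)=8m$. By the averaging above, all five shifts of every monomial of $g$ have weight exactly $8m$.

The circulant matrix with first row $(0,10,6,1,3)$ is invertible. Indeed, $10z+6z^2+z^3+3z^4$ is nonzero at $1$, and is not divisible by the irreducible polynomial $1+z+z^2+z^3+z^4$. So in every monomial of $g$ the five variables occur to the same power. Up to a constant, $g$ is then a power of $x_0x_1x_2x_3x_4$. This is impossible for a general member of a mobile system. Hence $t<4$, which completes the proof of the lemma and of Theorem 5.1.

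\section{Fibrations and self-maps}

{\bf Theorem 6.1} {\it For every $n\geq 4$ there is a rationally connected projective variety $X$ of dimension $n$ such that every rational fibration $X\dashrightarrow B$, $0<\dim B<n$, has general fibre of general type. One can take for $X$ a $\Q$-factorial terminal Fano variety of Picard number one.}

\medskip

{\it Proof:} Take $X=V/G$, as in Section 5 if $n=4$ and as in Section 4 if $n\geq 5$. The Fano manifold $V$ is rationally connected (\cite{Ca}, \cite{KMM}), and so is its quotient. The other assertions follow from Proposition 2.1, which applies by Theorems 4.1 and 5.1.

\medskip

A rational self-map of such a variety cannot gain degree along the fibres of a fibration (compare \cite{AC}, Corollaire 2.2).

\medskip

{\bf Corollary 6.2} {\it Let $X$ be as in Theorem 6.1, and let $f:X\dashrightarrow B$ be a rational fibration. Let $\phi$ and $\psi$ be dominant rational self-maps of $X$ and $B$ with $f\circ\phi=\psi\circ f$. Then $\deg\phi=\deg\psi$.}

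\medskip

{\it Proof:} For very general $b\in B$, the map $\phi$ induces a dominant rational map $F_b\dashrightarrow F_{\psi(b)}$ between fibres, of degree $\delta=\deg\phi/\deg\psi$. So ${\rm vol}(K_{F_b})\geq\delta\,{\rm vol}(K_{F_{\psi(b)}})$. Both fibres are very general, so the two volumes are equal. They are positive by Theorem 6.1. Hence $\delta=1$.

\medskip

{\bf Remarks:}

\smallskip

1) Let $X$ be a Fano manifold of dimension at least two with $h^0(X,-K_X)\geq 2$. By adjunction, the moving components of an anticanonical pencil have Kodaira dimension at most zero. A smooth Fano variety with the property of Theorem 6.1 would therefore have $h^0(X,-K_X)\leq 1$. We know no such manifold.

\smallskip

2) Rationally connected surfaces are rational, so Theorem 6.1 fails for $n=2$. The only dimension left undecided is three.

\end{document}
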